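\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\newcommand{\nPhi}{\ensuremath{\mathrm{n}\Phi_0/\mathrm{Hz}^{1/2}}}
\newcommand{\uPhi}{\ensuremath{\mu\Phi_0/\mathrm{Hz}^{1/2}}}

\begin{document}

\title{Loss-limited flux readout of a Nb nanoSQUID-embedded resonator
with dielectric noise rejected by symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Niobium nanoSQUID-embedded resonators now operate at millikelvin
temperatures, but their flux sensitivity has been limited by dielectric
noise. We show theoretically that this limit can be removed without
increasing the tuning range. We first derive a lower bound on the flux noise
of a weakly coupled rf-SQUID resonator. In the small-signal regime it holds
for any current-phase relation, drive waveform, input state and detector. We
then show that the bound is attained by biasing the SQUID at a symmetry point
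and pumping it at half the resonant frequency. The resonator is empty at zero
signal, so dielectric noise has no carrier to modulate. From the published
tuning curve of a Nb device with a range of only 300~kHz, we calculate a
readout noise of 140~\nPhi\ with ideal detection. For a non-hysteretic SQUID
in the same resonator we obtain 6~\nPhi. With a higher quality factor, the
gain provided by the pump gives 2~\nPhi\ using only a semiconductor
amplifier. These values are predictions; the lowest measured value known to
us for a dispersive nanoSQUID is 23~\nPhi.
\end{abstract}

\maketitle

Detecting a small number of electron spins requires a magnetometer with a
nanoscale pick-up loop and very low flux noise.\cite{Granata} If the spins
are to remain polarised and coherent, it should also tolerate a magnetic
field and dissipate little power at millikelvin temperatures. A nanoSQUID
embedded in a superconducting resonator is a natural candidate, because it
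converts flux into a frequency shift without entering the voltage state.

Dispersive readout of this kind is well established in
aluminium,\cite{Hatridge} where a nanobridge device has reached
23~\nPhi.\cite{Levenson} Voltage-state SQUIDs have reached similar levels:
about 17~\nPhi\ with tunnel junctions,\cite{VanHarlingen} and recently
25~\nPhi\ with a SQUID-on-tip.\cite{Zhang} Niobium offers better field
resilience than aluminium, and Nb nanobridge circuits have shown 65~MHz of
tuning at 2.5~K.\cite{Uhl} Potter \textit{et al.}\cite{Potter} operated a Nb
rf-nanoSQUID resonator at 16~mK, with a tuning range of 300~kHz, and found
its noise to be dominated by two-level systems (TLS) in the
dielectric.\cite{Gao} They estimated that 10--20~MHz of tuning would be needed
to bring this noise below an assumed SQUID noise of 0.5~\uPhi. Later work has
demonstrated parametric gain with such nanobridges\cite{Bhandari} and fast
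magnetometry with rf-SQUID resonators.\cite{Stack} However, any readout which
infers flux from the resonant frequency also records the jitter of that
frequency. Flux-ramp modulation\cite{Mates} moves the signal to a band where
the jitter is weaker, but TLS noise remains in the budget of current
designs.\cite{Ferreiro}

In this article we determine the lowest flux noise allowed by the tuning
range and internal loss of an rf-SQUID resonator [Eq.~(\ref{eq:limit})]. We
then give a readout which attains it [Eq.~(\ref{eq:SP})], and prove that
bounded frequency noise of any spectrum changes the result only by a factor
close to one [Eq.~(\ref{eq:robust})]. The readout borrows the
second-harmonic null of the fluxgate magnetometer,\cite{Primdahl} which has
also been used with ceramic superconductors.\cite{Gallop} Second-harmonic
generation has been observed in rf-SQUID resonators,\cite{Khabipov} and the
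displacement of an empty cavity by a modulated coupling is the basis of
longitudinal qubit readout.\cite{Didier} To our knowledge, the sharp bound in
terms of tuning range and its attainment in the presence of dielectric noise
are new. Our results are analytical, and we report no measurements or
simulations.

The device has the circuit of Ref.~\onlinecite{Potter}, with the addition of
a fast flux line. A resonator mode of frequency $\omega_r$ and inductance
$L_r$ shares an inductance $M$ with a loop of inductance
$L_{\mathrm{loop}}$. For a SQUID terminating the resonator, $M$ is the
inductance of the arm without the junction. The loop contains one nanobridge
with phase $\varphi$, energy $E(\varphi)$ and current-phase relation
$I(\varphi)=E'(\varphi)/\phi_0$, where $\phi_0=\Phi_0/2\pi$. The mode decays
at a rate $\kappa=\kappa_c+\kappa_i$, where $\kappa_c$ is due to a single
output port and $\kappa_i=\omega_r/Q_i$ to a linear, cold loss bath. We assume
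that the bridge responds adiabatically and stays on one stable branch. Any
higher modes must be detuned from multiples of $\omega_r$ by much more than
the tuning range, as in a lumped or stepped-impedance resonator.

Inverting the inductance matrix gives the magnetic energy
$\Phi_r^2/2L_r+(\phi_0\varphi-\Phi)^2/2L$. Here $\Phi_r$ is the resonator
flux, $\Phi=\Phi_{\mathrm{ext}}+M\Phi_r/L_r$ and
$L=L_{\mathrm{loop}}-M^2/L_r$. Let $U(\Phi)$ be the local minimum over
$\varphi$ of $(\phi_0\varphi-\Phi)^2/2L+E(\varphi)$. The Hamiltonian is then
\begin{equation}
H=\hbar\omega_r b^\dagger b+
U\big(\Phi_{\mathrm{ext}}+\Phi_z(b+b^\dagger)\big),
\label{eq:H}
\end{equation}
where $\Phi_z=M(\hbar\omega_r/2L_r)^{1/2}$ is the zero-point flux which the
mode applies to the loop. At the minimum, $\Phi=\phi_0\varphi+LI(\varphi)$
and $U'=I$. Hence $\chi\equiv U''=1/(L+L_J)$, with
$L_J=\phi_0/I'(\varphi)$. We work to leading order in the participation
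$p=M^2\max|\chi|/L_r$, which is below $10^{-2}$ in all our examples.
Expanding Eq.~(\ref{eq:H}) to second order in $\Phi_z$ shows that the
resonance is shifted by
\begin{equation}
\Omega(\Phi)=\frac{\Phi_z^2\,\chi(\Phi)}{\hbar}
=\frac{\omega_rM^2}{2L_r}\,\chi(\Phi).
\label{eq:tuning}
\end{equation}
The measured tuning curve $\Omega(\Phi)$ therefore describes the whole
nonlinearity, and no model of the bridge is needed.

Now let the flux line and the port be driven so that $\Phi$ follows a
classical trajectory $\Phi_{\mathrm{cl}}(t)$, and add a small signal $s$ to
$\Phi_{\mathrm{ext}}$. We write $b=b_{\mathrm{cl}}+de^{-i\omega t}$ with
$\omega\approx\omega_r$. The terms of $U$ of second order in $s$ and $d$ are
\begin{equation}
\tfrac12\hbar\,\Omega(\Phi_{\mathrm{cl}}(t))
\left(s/\Phi_z+de^{-i\omega t}+d^\dagger e^{i\omega t}\right)^2 .
\end{equation}
Keeping these terms defines the small-signal regime. The drive may be large,
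but the signal and the fluctuations must be small on the flux scale of the
tuning curve. This is well satisfied for nanobridge resonators, where
$\Phi_z\sim10^{-5}\Phi_0$; qubit magnetometers lie outside our scope. In the
rotating-wave approximation, input-output theory\cite{Clerk} gives
\begin{align}
\dot d={}&-\Big(i\Delta+\frac{\kappa}{2}\Big)d-i\Omega_2d^\dagger
+\sqrt{\kappa_c}\,c_{\mathrm{in}}\nonumber\\
&+\Big[\sqrt{\kappa_i}\,\ell_{\mathrm{in}}
-i\Omega_1\frac{s}{\Phi_z}\Big],
\label{eq:langevin}
\end{align}
and $c_{\mathrm{out}}=\sqrt{\kappa_c}\,d-c_{\mathrm{in}}$. Here
$c_{\mathrm{in}}$ and $\ell_{\mathrm{in}}$ are the input fields of the port
and the loss bath, $\Delta=\omega_r+\Omega_0-\omega$, and
\begin{equation}
\Omega_m=\big\langle\Omega(\Phi_{\mathrm{cl}}(t))\,e^{im\omega t}\big\rangle .
\end{equation}
The brackets denote an average over one period $2\pi/\omega$. The
coefficients $\Omega_m$ may vary slowly, as they do under flux-ramp
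modulation.

Our first result is a limit on the one-sided flux noise $S_\Phi$. Let $W$ be
the tuning range, in angular frequency, over the fluxes visited by the drive.
Then, for any drive waveform, any state sent into the port and any
measurement of the output,
\begin{equation}
S_\Phi\ \geq\ S_{\min}=\frac{\pi^2\kappa_i\Phi_z^2}{2W^2}.
\label{eq:limit}
\end{equation}
The first step of the derivation follows the loss limit for optical
interferometers.\cite{Miao} The signal enters Eq.~(\ref{eq:langevin}) only
through the square bracket. It is therefore equivalent to a displacement of
$\ell_{\mathrm{in}}$, followed by evolution which does not depend on $s$.
Over a time $T$, this displacement puts one temporal mode of the bath in a
coherent state $|\alpha s\rangle$, with
\begin{equation}
|\alpha|^2=\frac{1}{\kappa_i\Phi_z^2}\int_0^T|\Omega_1|^2\,dt .
\end{equation}
The quantum Fisher information of this state is $4|\alpha|^2$, and
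$s$-independent processing cannot increase it. By the quantum Cram\'er-Rao
inequality,\cite{Braunstein} every unbiased estimate of $s$ has variance at
least $1/(4|\alpha|^2)$. For long $T$, a noise level $S_\Phi$ corresponds to
a variance $S_\Phi/2T$, so
\begin{equation}
S_\Phi\geq S_0\equiv\frac{\kappa_i\Phi_z^2}{2|\Omega_1|^2},
\label{eq:S0}
\end{equation}
where $|\Omega_1|^2$ is time-averaged if it varies. For the second step, let
$\bar\Omega$ be the midpoint of the tuning range and $\vartheta$ the phase of
$\Omega_1$. Since $|\Omega-\bar\Omega|\leq W/2$,
\begin{equation}
|\Omega_1|=\big\langle(\Omega-\bar\Omega)\cos(\omega t-\vartheta)\big\rangle
\leq\frac W2\big\langle|\cos\omega t|\big\rangle=\frac W\pi .
\end{equation}
Substituting this into Eq.~(\ref{eq:S0}) gives Eq.~(\ref{eq:limit}).

The usual readout has a further noise floor. We describe dielectric noise by
a slow fluctuation $\delta(t)$ of $\omega_r$, with spectrum $S_\delta$. If
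$b_{\mathrm{cl}}$ contains a carrier $b_0e^{-i\omega t}$, this adds
$-i\delta\,(b_0+d)$ to Eq.~(\ref{eq:langevin}). A resonant probe at a fixed
bias $\Phi_b$ gives $\Phi_{\mathrm{cl}}=\Phi_b+A\cos\omega t$ and
$b_0=A/2\Phi_z\gg1$. Integrating by parts,
\begin{equation}
\Omega_1=A\big\langle\Omega'(\Phi_{\mathrm{cl}})\sin^2\omega t\big\rangle ,
\end{equation}
which is real and at most $A\max|\Omega'|/2$ in magnitude. Signal and noise
then drive the resonator through the single combination
$s+\delta A/2\Omega_1$, so that
\begin{equation}
S_\Phi\geq S_\delta/\max|\Omega'|^2 .
\label{eq:floor}
\end{equation}
No detector can remove this floor. A larger tuning range lowers it, which is
the remedy proposed in Ref.~\onlinecite{Potter}. However, the noise force is
proportional to $b_0$, whereas the signal force is proportional to
$\Omega_1$. We can remove the floor altogether with a drive for which $b_0=0$
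and $\Omega_1\neq0$.

To construct such a drive we assume time-reversal symmetry,
$E(\varphi)=E(-\varphi)$. Then $U$ is even about $\Phi_b=0$, and for a
non-hysteretic SQUID also about $\Phi_b=\Phi_0/2$. We apply
$\Phi_{\mathrm{ext}}=\Phi_b+\Phi_p(t)$, with a pump which is even in time and
antiperiodic,
\begin{equation}
\Phi_p(t+2\pi/\omega)=-\Phi_p(t).
\label{eq:anti}
\end{equation}
The simplest example is $A\cos(\omega t/2)$. The classical resonator flux
$y=M\Phi_r/L_r$ obeys
\begin{equation}
\ddot y+\kappa\dot y+\omega_r^2y=
-\omega_r^2\,\frac{M^2}{L_r}\,U'(\Phi_b+\Phi_p+y).
\label{eq:classical}
\end{equation}
Because $U'$ is odd about $\Phi_b$, the right-hand side is antiperiodic
whenever $y$ is. Antiperiodic functions contain only the frequencies
$m\omega/2$ with $m$ odd. There the dimensionless response of the oscillator
is at most $|1-m^2\omega^2/4\omega_r^2|^{-1}<2$. Iterating
Eq.~(\ref{eq:classical}) is therefore a contraction of the antiperiodic
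functions in the root-mean-square norm, with constant below $2p$, and it has a
unique fixed point. (For a hysteretic SQUID, first continue $U'$ linearly
beyond an interval slightly larger than the pump swing. The response factors
are square-summable, so the fixed point satisfies $|y|=O(p)\max|\Phi_p|$ at
all times, and $\Phi$ stays in that interval.)

This solution has no component at $\omega$. Thus $b_0=0$ to all orders in the
nonlinearity, and the null does not depend on the precise values of
$\omega_r$, $\kappa$, the critical current, or the pump amplitude and phase.
There is also no carrier to drive the resonator into Kerr bifurcation. On the
other hand, $\Omega$ is even about $\Phi_b$, so
$\Omega(\Phi_{\mathrm{cl}}(t))$ has period $2\pi/\omega$. Its coefficients
$\Omega_m$ are real and in general non-zero.

We next calculate the noise of this readout. The term in $\Omega_2$ is a
parametric drive, which could destabilise the empty resonator. We prevent
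this by choosing $\omega=\omega_r+\Omega_0+\Omega_2$, so that
$\Delta=-\Omega_2$. This is the non-demolition point of a detuned parametric
amplifier.\cite{Szorkovszky} With $d=(X+iP)/\sqrt2$ and
$F=-\sqrt2\,\Omega_1s/\Phi_z$, Eq.~(\ref{eq:langevin}) becomes
\begin{subequations}\label{eq:XP}
\begin{align}
\dot X&=-\tfrac12\kappa X-2\Omega_2P+\delta(t)P+\sqrt\kappa\,\xi_X,\\
\dot P&=-\tfrac12\kappa P+F-\delta(t)X+\sqrt\kappa\,\xi_P .
\end{align}
\end{subequations}
Here $\sqrt\kappa\,\xi_P=\sqrt{\kappa_c}P_c+\sqrt{\kappa_i}P_i$ combines the
port and bath inputs, and similarly for $\xi_X$. In vacuum, the four input
quadratures are uncorrelated white noises with unit one-sided symmetrised
spectral density. For $\delta=0$ both eigenvalues of Eqs.~(\ref{eq:XP}) equal
$-\kappa/2$, so the solution is stable for every $\Omega_2$.

For $\delta=0$ and signal angular frequency $\nu$, let
$r=(\kappa/2-i\nu)^{-1}$. Then
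\begin{equation}
P_{\mathrm{out}}=\sqrt{\kappa_c}\,rF+(\kappa_cr-1)P_c
+\sqrt{\kappa_c\kappa_i}\,rP_i .
\label{eq:Pout}
\end{equation}
Since $|\kappa_cr-1|^2+\kappa_c\kappa_i|r|^2=1$, the output noise is at the
vacuum level. Suppose that the detection chain adds $N-1$ vacuum units, so
that $N=1$ is ideal homodyne detection. Referring the noise to $s$ at
critical coupling, $\kappa_c=\kappa_i$, gives
\begin{equation}
S_\Phi^{(P)}=N S_0\left(1+\nu^2/\kappa_i^2\right).
\label{eq:SP}
\end{equation}
For $N=1$ and $\nu\ll\kappa_i$ this saturates Eq.~(\ref{eq:S0}), without any
squeezed input.

It remains to choose the waveform. Suppose that $\Omega$ is monotonic between
$\Phi_b$ and $\Phi_b+A$, and let the pump take the values $A,0,-A,0$ for equal
times $\pi/\omega$. This satisfies Eq.~(\ref{eq:anti}) and makes $\Omega(t)$
a square wave of height $W$, so $|\Omega_1|=W/\pi$ and $\Omega_2=0$. Then
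$S_0=S_{\min}$, and the constant in Eq.~(\ref{eq:limit}) cannot be improved.
A real pump approaches this waveform as its edges are sharpened. For a
sinusoidal pump we have instead
\begin{equation}
\Omega_m=\frac2\pi\int_0^{\pi/2}\Omega(\Phi_b+A\cos\theta)
\cos(2m\theta)\,d\theta .
\label{eq:sine}
\end{equation}
A parabolic tuning curve gives $|\Omega_1|=W/4$, so in that case a single tone
comes within a factor $4/\pi$ of $S_{\min}^{1/2}$.

When $|\Omega_2|$ exceeds $\kappa_i$, the same pump also amplifies the signal.
From Eqs.~(\ref{eq:XP}), $X_{\mathrm{out}}$ is the sum of
$-2\Omega_2\sqrt{\kappa_c}\,r^2(F+\sqrt\kappa\,\xi_P)$ and an uncorrelated
unit noise of the form found in Eq.~(\ref{eq:Pout}). Measuring this quadrature
at critical coupling gives
\begin{equation}
S_\Phi^{(X)}=S_0\left[2+\frac{N\kappa_i^2}{4\Omega_2^2}
\left(1+\frac{\nu^2}{\kappa_i^2}\right)^{2}\right].
\label{eq:SX}
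\end{equation}
For $|\Omega_2|\gg\sqrt N\kappa_i$, the low-frequency noise is thus close to
$2S_0$ even with a noisy following amplifier.

We now restore the dielectric noise. In Eqs.~(\ref{eq:XP}) it adds a matrix
$V(t)$ acting on $(X,P)$. Fluctuations of $\Omega_0$ and $\Omega_2$, caused by
critical-current or pump noise, can be included in $V$, while those of
$\Omega_1$ only multiply the signal. We assume that $\|V(t)\|\leq\delta_m$ and
that $V$ is independent of the vacuum inputs, but we assume nothing about the
shape of its spectrum. The unperturbed Green operator and its norm on
square-integrable functions satisfy
\begin{equation}
G_0=\begin{pmatrix}r&-2\Omega_2r^2\\0&r\end{pmatrix},\qquad
\|G_0\|\leq\tau\equiv\frac2\kappa+\frac{8|\Omega_2|}{\kappa^2}.
\end{equation}
The full operator obeys $G=G_0+G_0VG$. For $\delta_m\tau<1/2$ the iteration
converges, and
\begin{equation}
\|VG\|\leq\epsilon\equiv\frac{\delta_m\tau}{1-\delta_m\tau}<1 .
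\end{equation}
The change in $P_{\mathrm{out}}$ is $\sqrt{\kappa_c}\,r\,(VGf)_P$, where
$f=(\sqrt\kappa\,\xi_X,\,F+\sqrt\kappa\,\xi_P)$. Its signal part is equivalent
to changing $F$ by a root-mean-square fraction of at most $\epsilon$. Its
noise part is a linear map of unit white noise, with norm at most
$\sqrt{\kappa_c}\,(2/\kappa)\,\epsilon\sqrt\kappa=\sqrt2\,\epsilon$ at critical
coupling. By the triangle inequality, the noise amplitude after any linear
filter grows by at most a factor $1+\sqrt2\,\epsilon$. This holds for each
realisation of $V$. At $s=0$ each realisation also has zero mean output, so
averaging over $V$ adds no further variance. Therefore
\begin{equation}
S_\Phi\leq\left(\frac{1+\sqrt2\,\epsilon}{1-\epsilon}\right)^{2}S_\Phi^{(P)} .
\label{eq:robust}
\end{equation}
For the $X$ quadrature, the same argument with the first row of $G_0$ bounds
the fractional changes of signal and noise amplitude by
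$\epsilon(1+\kappa/4|\Omega_2|)$ at $\nu\ll\kappa$.

Equation~(\ref{eq:robust}) should be compared with Eq.~(\ref{eq:floor}). There
is no additive term in $S_\delta$, so $1/f$ dielectric noise produces no $1/f$
flux noise, however small the tuning range. If $\Omega_2=0$, the frequency
noise acts on a passive system with vacuum inputs, and the output at $s=0$ is
exactly vacuum for any $\delta(t)$.

\begin{table}[t]
\caption{Calculated readout noise for a sinusoidal pump at critical coupling,
with $\omega_r/2\pi=5.65$~GHz, $L_{\mathrm{loop}}=1.55$~pH,
$M=L_{\mathrm{loop}}/2$ and $\nu\ll\kappa_i$. Cases A and B use the tuning
curve of Ref.~\protect\onlinecite{Potter}. Cases C and D assume a sinusoidal
junction with $\beta_L=0.8$. Starred entries use Eq.~(\ref{eq:SX}) and the
others use Eq.~(\ref{eq:SP}). Frequency excursions must be small compared with
$1/2\pi\tau$.}
\label{tab:cases}
\begin{ruledtabular}
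\begin{tabular}{lcccc}
 & A & B & C & D\\ \hline
$L_r$ (nH) & 1.1 & 0.11 & 1.1 & 1.1\\
$Q_i/10^3$ & 7 & 140 & 7 & 140\\
Pump amplitude ($\Phi_0$) & 0.49 & 0.49 & 0.056 & 0.056\\
$\kappa_i/2\pi$ (kHz) & 807 & 40 & 807 & 40\\
$|\Omega_1|/2\pi$ (kHz) & 28 & 280 & 630 & 630\\
$|\Omega_2|/2\pi$ (kHz) & 4.9 & 49 & 280 & 280\\
$1/2\pi\tau$ (kHz) & 800 & 12 & 480 & 2.7\\ \hline
$S_\Phi^{1/2}$ (\nPhi) & & & & \\
\quad $N=1$ & 140 & 9.9 & 6.2 & 1.4\\
\quad $N=4$ & 280 & 16$^*$ & 12 & 2.0$^*$\\
\quad $N=60$ & 1100 & 34$^*$ & 48 & 2.1$^*$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:cases} applies these results to four devices. The value $N=4$
represents a parametric amplifier chain with 25\% efficiency, and $N=60$ a
semiconductor amplifier with a system noise temperature of 8~K. Case A uses
the SQUID and resonator of Potter \textit{et al.},\cite{Potter} for which
$\omega_r/2\pi=5.65$~GHz and $L_{\mathrm{loop}}=1.55$~pH. A $\lambda/4$ line
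with $Z_0=50~\Omega$ has $L_r=\pi Z_0/4\omega_r=1.1$~nH. Since the resonator is
empty, we use the reported single-photon value $Q_i=7\times10^3$. The value of
$M$ was not reported, and we take $M=L_{\mathrm{loop}}/2$, which gives
$\Phi_z=1.54\times10^{-5}\Phi_0$. The least favourable choice,
$M=L_{\mathrm{loop}}$, would double the noise amplitudes in cases A and B.

Up to an offset, their fit to the tuning curve has the form
\begin{equation}
\Omega\propto\frac{\beta_L\cos(\varphi/2)}{1+\beta_L\cos(\varphi/2)},\qquad
\frac{\Phi}{\phi_0}=\varphi+\beta_L\sin\varphi ,
\end{equation}
with screening parameter $\beta_L=1.51$. We use this only as an interpolation
of their data, scaled to a shift of 300~kHz at the jump at $0.545\Phi_0$. We
pump about zero flux up to $\varphi=\pi/2$, or $A=0.49\Phi_0$, which avoids the
jump. At $\theta=j\pi/8$, $j=0,\dots,4$, the downward shifts are 116.9, 85.5,
39.0, 9.6 and 0~kHz. The trapezoidal rule applied to Eq.~(\ref{eq:sine}) gives
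$|\Omega_1|/2\pi=28$~kHz, and hence $S_0^{1/2}=140$~\nPhi. The readout noise
is below 0.5~\uPhi\ for $N\leq12$. The target for which 10--20~MHz of tuning
was estimated to be necessary can therefore be met with the existing
300~kHz.

Case B keeps the same SQUID and changes only the linear circuit. The
inductance is reduced tenfold, corresponding to the 7~pF capacitance used in
Ref.~\onlinecite{Levenson}, which multiplies $\Omega$ by ten
[Eq.~(\ref{eq:tuning})]. We also take $Q_i=1.4\times10^5$.
Reference~\onlinecite{Potter} reached this value only at high power, but Nb
coplanar resonators on silicon have exceeded $10^6$ at the single-photon
level.\cite{Altoe}

Cases C and D return to $L_r=1.1$~nH and assume a non-hysteretic SQUID, with
$I=I_0\sin\varphi$ and $\beta_L=LI_0/\phi_0=0.8$ ($I_0=170~\mu$A). Any linear
inductance of the bridge must be counted in $L$. Such a Nb bridge is a
fabrication target at millikelvin temperatures. We bias at $\Phi_0/2$ and set
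$\psi=\varphi-\pi$, so that
\begin{equation}
\frac{\Phi-\Phi_b}{\phi_0}=\psi-\beta_L\sin\psi,\qquad
1-L\chi=\frac{1}{1-\beta_L\cos\psi}.
\end{equation}
Pumping up to $\psi=\pi/3$ requires only $A=0.056\Phi_0$. At $\theta=j\pi/16$,
$j=0,\dots,8$, the values of $1-L\chi$ are 1.667, 1.689, 1.759, 1.890, 2.110,
2.473, 3.097, 4.142 and 5. The Fourier coefficients of $\chi$, defined as in
Eq.~(\ref{eq:sine}), are then $L|\chi_1|=0.64$ and $L|\chi_2|=0.28$. By
Eq.~(\ref{eq:tuning}), one unit of $L\chi$ corresponds to 0.99~MHz. Case C
gives 12~\nPhi\ at 25\% efficiency with no improvement in $Q_i$. Case D gives
2.1~\nPhi\ with a semiconductor amplifier alone. This is about ten times below
the 23~\nPhi\ measured in Ref.~\onlinecite{Levenson}, although our bandwidths,
of order $\kappa_i/2\pi$, are much smaller than the 20~MHz of that device.

Table~\ref{tab:cases} gives the noise of the readout, to which the noise of
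the SQUID itself must be added. True flux noise cannot be distinguished from
a signal. For a $1/f$ spectrum with 1~\uPhi\ at 1~Hz, Eqs.~(\ref{eq:SP}) and
(\ref{eq:SX}) give totals of 13~\nPhi\ for case C ($N=4$, 300~kHz) and
7~\nPhi\ for case D ($N=60$, 100~kHz). A noise current $i_n$ across the bridge
adds $(1-L\chi)i_n$ to the loop current, while the signal adds $\chi s$.
Projecting both onto $\cos\omega t$, a white spectrum $S_i$ contributes a flux
noise $S_i\langle(1-L\chi)^2\cos^2\omega t\rangle/\chi_1^2$. In cases C and D
this is $12L^2S_i$, or 1.9~\nPhi\ for a 100~$\Omega$ quasiparticle resistance
at 1~K. The loss and heating of a strongly pumped bridge will have to be
measured. With a flux line of mutual inductance 0.1~pH, the pump current is
10~mA in cases A and B and 1.2~mA in cases C and D.

The null also relies on symmetry. A flux offset, a second harmonic in the
pump, or a field-induced diode effect in the bridge\cite{Wilde} produces a
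stray carrier $b_0$. The force $-i\delta b_0$ then adds at most
$S_\delta|b_0|^2\Phi_z^2/\Omega_1^2$ to $S_\Phi^{(P)}$, to first order in
$\delta$. The stray carrier appears directly at the output, so it can be
cancelled by trimming the bias or injecting a weak tone. For comparison, a
resonant probe with a flux amplitude of $0.1\Phi_0$ has
$|b_0|^2\approx10^7$ in case A.

To conclude, we have shown that the small-signal flux noise of an rf-SQUID
resonator is at least $\pi^2\kappa_i\Phi_z^2/2W^2$, and that a half-frequency
pump at a symmetry point attains this limit. Dielectric noise, which sets the
sensitivity of the present millikelvin Nb device, then changes the noise only
by a small multiplicative factor. The calculated readout noise meets the
target of Ref.~\onlinecite{Potter} with the existing nanoSQUID, and falls
below the lowest measured values known to us if either the resonator or the
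bridge is improved. Testing these predictions requires a fast flux line and a
critically coupled output port.

\end{document}
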